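\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Hg}{\mathring H^1_\mu}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}

\title[Global solutions for the FENE model]{Global solutions of the Cauchy--Dirichlet problem for the FENE dumbbell model in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Shin proved short-time well-posedness for the FENE dumbbell model under a Dirichlet-type condition at the maximal extension $\sqrt b$. We show that in two space dimensions their solution exists for all time if $0<b<2$ and the boundary datum is bounded. The data may be arbitrarily large, the full velocity gradient acts on the dumbbells, and there is no center-of-mass diffusion. The proof rests on a bound for the stress along trajectories which is independent of the velocity, and on the loss of dumbbells wherever the flow brings two trajectories together. For $b\ge2$ the stress bound is shown to fail, and global existence is left open.
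\end{abstract}
\maketitle

\section{Introduction}

In the FENE dumbbell model a polymer is represented by the vector $m$ joining two beads. This vector lies in the ball $B=B(0,\sqrt b)$, and the spring force is $bm/\rho$, where $\rho=b-|m|^2$. After scaling, the velocity $v(t,x)$ and the polymer distribution $f(t,x,m)$ satisfy
\begin{equation}\label{fene}
\begin{aligned}
&\p_tv+v\cdot\nabla v+\nabla P=\Delta v+\nabla\cdot\tau,\qquad \nabla\cdot v=0,\\
&\p_tf+v\cdot\nabla f+\nabla_m\cdot(\nabla v\,mf)
 =\frac12\nabla_m\cdot\Big(\frac{bm}{\rho}f\Big)+\frac12\Delta_mf,\\
&\tau=\int_Bm\otimes\frac{bm}{\rho}\,f\,dm .
\end{aligned}
\end{equation}
Liu and Shin \cite{LS} supplement \eqref{fene} with the data
\begin{equation}\label{data}
v(0)=v_0,\qquad f(0)=f_0,\qquad f\nu^{-1}|_{\p B}=q|_{\p B},
\end{equation}
where $\nu=\rho^{b/2}$, $\rho\ln(e/\rho)$ or $\rho$ according as $b<2$, $b=2$ or $b>2$. Their main theorem gives a unique strong solution for a short time. We ask whether this solution is global when $x\in\R^2$. There are two aims:
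\begin{itemize}
\item[(1)] to find the values of $b$ for which the stress can be bounded independently of the velocity;
\item[(2)] to prove global well-posedness, for data of any size, for all of these values.
\end{itemize}
The values turn out to be $0<b<2$. This is also the range in which the ratio of $f$ to the equilibrium $\rho^{b/2}$ has to be prescribed on $\p B$ \cite{LL}.

The stress bound we obtain holds in $L^r_t$, $r<4/b$, along each trajectory. It gives no control of $\tau$ in $L^1_tL^\infty_x$, so the usual logarithmic Gronwall argument does not close. A second mechanism is needed. If the distance between two trajectories shrinks by a factor $\Lambda$, then the integral of $f^{2/b}$ over the dumbbells already present is at most about $1/\Lambda$ afterwards. This loss offsets the sharpening of $f$ in $x$.

The limits of the result should be clear. For $b<2$, condition \eqref{data} lets dumbbells leave and enter through $\p B$, so it differs from the zero-flux condition and does not conserve mass in general. We do not settle global regularity for the zero-flux problem, nor for any $b\ge2$, which is the range usually taken in applications.

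Section 2 states the results. Section 3 treats the Fokker--Planck operator with a given velocity gradient, and Section 4 compares its solutions along two trajectories. Global existence is proved in Section 5. Section 6 concerns $b\ge2$, and Section 7 lists what remains open.

We end with some remarks on the literature. Local strong solutions were constructed in \cite{JLL,ZZ,Ma08,LS}, and in Besov spaces in \cite{LY}. With zero flux, global strong solutions are known near equilibrium \cite{LLZ,Ma08,LY}, and global weak solutions for large data are due to Masmoudi \cite{Ma13}. In two dimensions, large global strong solutions are known for the co-rotational model \cite{LZZ,Ma08,LW}, in which $\nabla v$ is replaced by its antisymmetric part, and for rigid rods \cite{CM,LW}. These results use an a priori bound for $\tau$ in $L^\infty_x$. So does Chupin's theorem on integral constitutive laws \cite{Ch}. There a damping of large deformations is built into the law, and it is the closest analogue of our second mechanism. For the Oldroyd-B and FENE-P closures, see the recent continuation criteria in \cite{Pe}. We know of no earlier global regularity theorem for \eqref{fene} with large data, for any $b$ or any boundary condition.

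\section{Main results}

From now on $x,m\in\R^2$. Except in Theorem \ref{stress}(ii) and its proof, we assume $0<b<2$ and write
\[
p=2/b>1,\qquad \mu=\nu=\rho^{b/2},\qquad f=\mu w .
\]
The notation is as follows.
\begin{itemize}
\item $L^2_\mu$ and $H^1_\mu$ are the spaces on $B$ with weight $\mu$, and $\Hg$ is the closure of $C_c^\infty(B)$ in $H^1_\mu$.
\item $|v|_s$ and $|w|_{0,s}$ are the norms of $H^s_x$ and $H^s_xL^2_\mu$.
\item $\mathbf X_\mu(T)=[C_tH^s_x\cap L^2_tH^{s+1}_x]\times[C_tH^s_xL^2_\mu\cap L^2_tH^s_xH^1_\mu]$, on $[0,T]$.
\item $\delta_zF(x)=F(x+z)-F(x)$ and $\omega_\ell[F](x)=\sup_{|z|\le\ell}\|\delta_zF(x)\|$.
\end{itemize}
Statements in \cite{LS} are numbered as in the arXiv version. We start from the following case of their Theorem 1.

\begin{thmA}[Liu and Shin]
Let $s\ge3$ be an integer. Let $v_0\in H^s_x$ be divergence free, $f_0/\mu\in H^s_xL^2_\mu$ and $q\in C^1_tH^{s+1}_xH^1_\mu$. Then for some $T>0$ problem \eqref{fene}--\eqref{data} has a unique solution with $(v,f/\mu)\in\mathbf X_\mu(T)$.
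\end{thmA}

The fixed point argument in \cite[Section 5]{LS} can be run with upper bounds in place of the norms of the data, so $T$ depends only on such bounds. Our main result removes the restriction on $T$.

\begin{thm}\label{main}
Let $0<b<2$, and let $s,v_0,f_0$ be as in Theorem A. Suppose that $q\in C^1_tH^{s+1}_x(H^1_\mu\cap L^\infty(B))$ on every bounded time interval. Then \eqref{fene}--\eqref{data} has a unique solution on $[0,\infty)$, and $(v,f/\mu)\in\mathbf X_\mu(T)$ for every $T>0$.
\end{thm}

The only added hypothesis is the boundedness in $m$ of $q$ and of its derivatives in $t$ and $x$. No condition of size or sign is imposed.

The second result concerns the Fokker--Planck equation without the variable $x$, with $\nabla v$ replaced by a bounded trace-free matrix $\kappa(t)$.

\begin{thm}\label{stress}
{\rm(i)} If $0<b<2$ and $1\le r<4/b$, then
\[
\|\tau\|_{L^r(0,T)}\le C\big(\|f_0/\mu\|_{L^\infty}+\|q\|_{L^\infty}\big),
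\]
where $C$ depends on $b,r,T$ but not on $\kappa$.

{\rm(ii)} Let $b\ge2$, $q=0$ and $\kappa=\operatorname{diag}(k,-k)$ with $k>0$. If $f_0$ is a probability density in $L^2(\rho^{-b/2}dm)$, then the solution given by \cite[Theorem 13]{LS} satisfies
\[
\int_0^T\operatorname{tr}\tau\,dt\ge b\Big(\frac{kT}2-T-\ln(1+bk)\Big).
\]
\end{thm}

Here is the plan for Theorem \ref{main}. Let $S$ be one plus the supremum of $|\nabla v|$ up to time $T$. We prove that $\|\tau\|_{L^\infty}\le CS^\theta$ for some $\theta<1$. We also prove that, for every $\ep>0$, some H\"older norm of $\tau$ is at most $\exp(CS^\ep)$. A logarithmic inequality of the type used in \cite{BKM} then gives $S\le CS^{\theta+\ep}$, which bounds $S$.

\section{The Fokker--Planck operator}

When $x$ is absent, $w$ solves
\begin{equation}\label{fp}
\mu\,\p_tw=\nabla\cdot\Big(\mu\big(\tfrac12\nabla w-\kappa m\,w\big)\Big)\ \text{ in }B,
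\qquad w=q\ \text{ on }\p B .
\end{equation}
Here $\kappa(t)$ is bounded, measurable and trace free, and $q$ is piecewise $C^1$ in $t$ with values in $H^1_\mu\cap L^\infty$. A solution is a function $w\in C_tL^2_\mu\cap L^2_tH^1_\mu$ with $w-q\in L^2_t\Hg$ which satisfies the equation against test functions in $\Hg$. In this section constants may depend on $b$, on the exponents, and on a bound for the length of the time interval. They do not depend on $\kappa$ unless we say so.

We use the following facts from \cite[Lemma 9, Theorem 13, Proposition 15]{LS}. Each initial datum in $L^2_\mu$ gives a unique solution. Its $C_tL^2_\mu$ norm is bounded linearly by the data, with a constant depending on $\sup|\kappa|$. Nonnegative data give nonnegative solutions. Finally, for $\eta>0$,
\begin{align}
\int_B\phi^2\rho^{b/2-2}&\le C\|\phi\|^2_{H^1_\mu}\qquad(\phi\in\Hg),\label{hardy0}\\
\int_B\phi^2\rho^{\eta-1}&\le C_\eta\int_B(\phi^2+|\nabla\phi|^2)\rho .\label{hardy}
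\end{align}
Solutions are smooth in $m$ and locally Lipschitz in $t$ in the interior.

In nondivergence form, \eqref{fp} reads
\[
\p_tw-\tfrac12\Delta w+\Big(\frac{bm}{2\rho}+\kappa m\Big)\cdot\nabla w-\frac{b\,\kappa m\cdot m}{\rho}\,w=0 .
\]
With $A=\sup|\kappa|$ and $C$ large, the functions $\exp(\pm(A|m|^2+C(1+A)^2t))$ are therefore a supersolution and a subsolution. So bounded data give bounded solutions, and the solution $\underline w$ with initial and boundary data $1$ lies between two positive constants.

\subsection{Local boundedness}

\begin{lem}\label{local}
Let $0<\delta\le1$, and let $w\ge0$ solve \eqref{fp} on $I=[t-\delta^2,t]$ with $|\kappa|\le1/\delta$ and $0\le q\le\bar q$. Then for $m_0\in B$,
\[
w(t,m_0)\le C\bar q+\frac{C}{\delta^2(\rho(m_0)+\delta)^{b/2}}\ \sup_{t'\in I}\int_{B\cap B(m_0,\delta)}f(t',m)\,dm .
\]
\end{lem}

\begin{proof}
For $l\ge\bar q$, the function $u=(w-l)_+$ lies in $\Hg$. Extend it by zero, and extend $\mu$ to $\R^2$ as $|\rho|^{b/2}$. Let $\zeta$ be a cutoff vanishing on the parabolic boundary of $I\times B(m_0,\delta)$. Testing with $\zeta^2u$ gives
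\[
\sup_I\int\mu\zeta^2u^2+\iint\mu|\nabla(\zeta u)|^2
\le C\iint\mu\big(|\nabla\zeta|^2+|\p_t\zeta|\big)u^2+\frac C{\delta^{2}}\iint_{\{u>0\}}\mu\zeta^2w^2 .
\]
Since $b<2$, $\mu$ is an $A_2$ weight. By \cite{FKS} there is $n>2$ such that, for $\phi$ supported in a ball of radius $\delta$, the $\mu$-averaged $L^n$ norm of $\phi$ is at most $C\delta$ times the $\mu$-averaged $L^2$ norm of $\nabla\phi$. These are the two inequalities needed for De Giorgi's iteration; compare \cite{CS}. The iteration bounds $w$ on a smaller cylinder by $C\bar q$ plus a multiple of its averaged $L^2$ norm. The usual interpolation over nested cylinders replaces $L^2$ by $L^1$. It remains to note that $\mu(B(m_0,\delta))$ is comparable to $\delta^2(\rho(m_0)+\delta)^{b/2}$.
\end{proof}

\subsection{Weighted estimates}

By a \emph{Gaussian mixture} we mean a function $\int e^{-Qm\cdot m}\,d\sigma(Q)$, where $\sigma\ne0$ is a finite positive measure with compact support on the symmetric matrices $Q\ge0$. Such functions are nonincreasing along rays. Given a bounded trace-free $\bar\kappa(t)$ and a constant $R$, consider the backward equation
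\begin{equation}\label{adj}
\p_t\chi+\bar\kappa m\cdot\nabla\chi+\tfrac12\Delta\chi+R\,\chi(t,m/2)=0\quad\text{in }\R^2 .
\end{equation}
Without the last term, the backward evolution maps $e^{-Qm\cdot m}$ to $a\,e^{-Q'm\cdot m}$ with $0<a\le1$ and $Q'\ge0$. The dilation replaces $Q$ by $Q/4$. Hence, for a Gaussian final datum, the Duhamel series defines a solution of \eqref{adj} which is a Gaussian mixture at each time.

\begin{lem}\label{weighted}
There is $R=R(b)>0$ with the following properties. Let $w\ge0$ be a bounded solution of \eqref{fp} on $[t_1,t_2]$, and let $\chi$ be a solution of \eqref{adj} as above.

{\rm(a)} If $q=0$, then
$\displaystyle\int_Bf^p(t_2)+c_\eta\int_{t_1}^{t_2}\!\!\int_Bf^p\rho^{\eta-2}\le\int_Bf^p(t_1)$.

{\rm(b)} If $\bar\kappa=\kappa$, then
$\displaystyle\int_Bf^p\chi(t_2)\le\int_Bf^p\chi(t_1)+C\int_{t_1}^{t_2}\|q\|_\infty^p\int_B\chi$.

{\rm(c)} If $q=0$, $\|\kappa-\bar\kappa\|_{L^2(t_1,t_2)}\le1$ and $\frac12\le\gamma<1$, then
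\[
\int_Bf^p\chi^\gamma(t_2)\le C_\gamma\int_Bf^p\chi^\gamma(t_1).
\]
\end{lem}

\begin{proof}
We may assume that $w$ is bounded below by a positive constant: replace it by $w+\delta\underline w$ and let $\delta\to0$ at the end. Put $h=w^{p/2}$, so that $f^p=\rho h^2$. Write $\mathcal D=m\cdot\nabla$ and $\mathcal A=\p_t+\kappa m\cdot\nabla+\frac12\Delta$.

For a positive weight $\psi$, smooth in $m$, test \eqref{fp} with
\[
pf^{p-1}\psi=pw^{p-1}\rho^{1-b/2}\psi .
\]
This is legitimate because $b<2$: the products of this function with standard cutoffs in $\rho$ converge to it in $L^2_tH^1_\mu$. Since $\operatorname{tr}\kappa=0$ and $f^p$ vanishes on $\p B$, the drift contributes $\int f^p\kappa m\cdot\nabla\psi$. The diffusion contributes
\[
-(2-b)\int\rho\psi|\nabla h|^2-\frac12\int\nabla h^2\cdot\big(\rho\nabla\psi-(2-b)\psi m\big).
\]
Integrating the last term by parts, we obtain
\begin{equation}\label{identity}
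\begin{split}
\frac d{dt}\int f^p\psi&+(2-b)\int\psi\big(\rho|\nabla h|^2+h^2\big)\\
&=\frac{(2-b)\sqrt b}2\int_{\p B}q^p\psi+\int f^p\mathcal A\psi-\frac{4-b}2\int h^2\mathcal D\psi .
\end{split}
\end{equation}
Taking $\psi=1$ and using \eqref{hardy} proves (a).

Next, the integral of $\nabla\cdot(\rho m\,h^2\mathcal D\psi)$ vanishes. As $|m|^2=b-\rho$, this says
\[
2b\int h^2\mathcal D\psi=\int\rho h^2(4\mathcal D\psi+\mathcal D^2\psi)+2\int\rho h\,\mathcal D\psi\,\mathcal Dh .
\]
By Young's inequality, \eqref{identity} yields
\begin{equation}\label{ineq}
\frac d{dt}\int f^p\psi\le C\int_{\p B}q^p\psi+\int f^p\big(\mathcal A\psi+C\mathcal E[\psi]\big),
\end{equation}
where $\mathcal E[\psi]=|\mathcal D\psi|+|\mathcal D^2\psi|+|\mathcal D\psi|^2/\psi$.

For $\psi=e^{-u}$ with $u=Qm\cdot m$, we have $\mathcal E[\psi]\le C(u+u^2)e^{-u}\le C\psi(m/2)$. By the Cauchy--Schwarz inequality, the same bound holds for mixtures. Hence $\mathcal E[\chi^\gamma]\le C\chi^{\gamma-1}\chi(t,m/2)$, uniformly for $\frac12\le\gamma\le1$. On the other hand, by \eqref{adj},
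\[
\mathcal A\chi^\gamma=\gamma\chi^{\gamma-1}\big((\kappa-\bar\kappa)m\cdot\nabla\chi-R\chi(t,m/2)\big)
-\frac{\gamma(1-\gamma)}2\chi^{\gamma-2}|\nabla\chi|^2 .
\]
Fix $R$ so large that its term absorbs $C\mathcal E[\chi^\gamma]$. For $\gamma=1$ and $\bar\kappa=\kappa$, the last integral in \eqref{ineq} is then nonpositive. Since $\int_{\p B}\chi\le C\int_B\chi$ by radial monotonicity, (b) follows. For $\gamma<1$ that integral is at most $C_\gamma|\kappa-\bar\kappa|^2\int f^p\chi^\gamma$, and Gronwall's inequality gives (c).
\end{proof}

To measure how much of $f^p$ can lie in a thin ellipse centered at the origin, set
\[
\M[w]=\sup_{Q\ge0}\ \frac{\int_Bf^pe^{-Qm\cdot m}\,dm}{\int_Be^{-Qm\cdot m}\,dm}\qquad(w\ge0).
\]
Then $\int_Bf^p\chi\le\M[w]\int_B\chi$ for every Gaussian mixture $\chi$, and $\M[w]\le b\|w\|_\infty^p$.

\begin{defn}
An interval $[t_1,t_2]$ is \emph{$\Lambda$-contracting} for $\kappa$ if there are a bounded trace-free $\bar\kappa$ with $\|\kappa-\bar\kappa\|_{L^2(t_1,t_2)}\le1$ and a nonzero solution of $\dot z=\bar\kappa z$ with $|z(t_1)|\ge\Lambda|z(t_2)|$. A single point counts as $1$-contracting.
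\end{defn}

\begin{lem}[Loss of dumbbells]\label{loss}
Let $w\ge0$ be a bounded solution on $[t_1,t_2]$. Then
\begin{equation}\label{Mbound}
\M[w(t_2)]\le C\Big(\M[w(t_1)]+\int_{t_1}^{t_2}\|q\|_\infty^p\,dt\Big).
\end{equation}
If $q=0$ and $[t_1,t_2]$ is $\Lambda$-contracting, then for $\frac12\le\gamma<1$,
\begin{equation}\label{decay}
\int_Bf^p(t_2)\le C_\gamma\Lambda^{-\gamma}\M[w(t_1)].
\end{equation}
\end{lem}

\begin{proof}
Solve \eqref{adj} with $\bar\kappa=\kappa$ and $\chi(t_2)=e^{-Qm\cdot m-|m|^2}$. Integration over $\R^2$ and radial monotonicity give
\[
\int_B\chi(t)\le e^{4R(t_2-t)}\int_{\R^2}\chi(t_2)\le C\int_Be^{-Qm\cdot m}.
\]
So \eqref{Mbound} follows from Lemma \ref{weighted}(b).

For \eqref{decay}, write $z\wedge m=z_1m_2-z_2m_1$. Solve \eqref{adj} with
\[
\chi(t_2)=\exp\big(-(z(t_2)\wedge m)^2/|z(t_2)|^2\big),
\]
which is at least $e^{-b}$ on $B$. Because $\bar\kappa$ is trace free, $(\p_t+\bar\kappa m\cdot\nabla)(z\wedge m)=0$. Thus $\chi=\Phi(t,z(t)\wedge m)$, where
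\[
\p_t\Phi+\tfrac12|z|^2\Phi''+R\,\Phi(t,\cdot/2)=0 .
\]
It follows that $\int_\R\Phi(t)=\sqrt\pi\,e^{2R(t_2-t)}|z(t_2)|$, and so
\begin{equation}\label{slab}
\int_B\chi(t)\le C|z(t_2)|/|z(t)| .
\end{equation}
Lemma \ref{weighted}(c) and H\"older's inequality now give
\[
\int f^p(t_2)\le C\Big(\int f^p\chi(t_1)\Big)^\gamma\Big(\int f^p(t_1)\Big)^{1-\gamma}\le C\Lambda^{-\gamma}\M[w(t_1)].\qedhere
\]
\end{proof}

\subsection{Bounds for the stress}

For $0\le\sigma\le T$, let $W^\sigma$ be the solution on $[0,T]$ with initial datum $1$ and boundary datum $\mathbf 1_{[0,\sigma]}(t)$. It dominates the dumbbells which have entered by time $\sigma$. For $0<\eta\le b/8$ put
\[
\Theta[w]=\int_B\mu w\,\rho^{-1-\eta}\,dm .
\]

\begin{prop}\label{major}
Let $|\kappa|\le S$ on $[0,T]$, where $S\ge1$.

{\rm(i)} We have $\int_B\mu W^T\le C$ and $W^T\le CS^b$. The function $a(t)=\int_B\mu W^T\rho^{-1}$ satisfies
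\[
\|a\|_{L^\infty}\le CS^{b/2}\ln(eS),\qquad \|a\|_{L^r(0,T)}\le C_r\quad(1\le r<2p).
\]

{\rm(ii)} For each $\ep\in(0,1]$ there are exponents $\eta$, $r>1+p$, $\beta>2/r$ and $\beta'>0$, depending only on $b$ and $\ep$, with the following property. There are functions $a_k(t)$, $k\ge0$, determined by $\kappa$ and $S$, such that
\begin{equation}\label{ak}
\|a_k\|_{L^r(0,T)}\le CS^\ep2^{-k\beta},\qquad \|a_k\|_{L^\infty}\le CS^22^{-k\beta'},
\end{equation}
and $\Theta[W^\sigma(t)]^{1/(1+\eta)}\le a_k(t)$ whenever $[\sigma,t]$ is $2^k$-contracting.
\end{prop}

\begin{proof}
\textbf{Step 1 (pointwise bounds).}
By \eqref{Mbound}, $\M[W^\sigma(t)]\le C$, which bounds the mass. Extend $W^T$ by $1$ and $\kappa$ by $0$ to negative times, and let $\delta=1/S$. Take $Q=\delta^{-2}e\otimes e$, with $e$ a unit vector orthogonal to $m_0$. This shows that the integral of $(\mu W^T)^p$ over $B\cap B(m_0,\delta)$ is at most $C\delta$. Hence the integral of $\mu W^T$ over that set is at most $C\delta^{2-b/2}$. Lemma \ref{local} gives
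\[
W^T\le C\delta^{-b/2}(\rho+\delta)^{-b/2},
\]
and the pointwise bounds in (i) follow.

\textbf{Step 2 (integrability in time).}
Fix $r_0\in[1+p,2p)$ and $\gamma\in[\frac12,1)$. Put $\theta=p/r_0\in(\frac12,1)$, and choose $\eta\le b/8$ with $(2-\eta)\theta>1+p\eta$. Let $w\ge0$ be a bounded solution with $q=0$ on $[t_1,T]$, and put $E=\int f^p$ and $D=\int f^p\rho^{\eta-2}$. The condition on $\eta$ says that $\rho^{-1-\eta+(2-\eta)\theta/p}\in L^{p/(p-1)}(B)$. So H\"older's inequality gives
\[
\Theta[w]\le CE^{(1-\theta)/p}D^{\theta/p},\quad\text{that is,}\quad \Theta[w]^{r_0}\le CE^{r_0/p-1}D .
\]
For $L>0$, apply Lemma \ref{weighted}(a) from the first time at which $E\le L$. We get
\begin{equation}\label{budget}
\big\|\Theta[w]\,\mathbf 1_{\{E\le L\}}\big\|_{L^{r_0}(t_1,T)}\le CL^{1/p}.
\end{equation}

\textbf{Step 3 (uniformity in $\sigma$).}
We decompose dyadically, as in the Rademacher--Menshov argument. Let $\mathcal J_j$, $j\ge0$, be the partition of $[0,T)$ into $2^j$ equal intervals. Let $W_J$ be the solution with zero initial datum and boundary datum $\mathbf 1_J$. By \eqref{Mbound}, $\M[W_J(t)]\le C|J|$.

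The interval $[0,\sigma)$ is a disjoint union of dyadic intervals, at most one from each $\mathcal J_j$. Correspondingly $W^\sigma=W^0+\sum_JW_J$; the remainders tend to zero by \eqref{Mbound}, and they are dominated by $W^T$. If $[\sigma,t]$ is $2^k$-contracting, then \eqref{decay} gives, for each $J$ in this sum,
\begin{equation}\label{cohort}
t\ge\sup J,\qquad \int(\mu W_J(t))^p\le C|J|2^{-k\gamma}.
\end{equation}
Let $A_{J,k}(t)$ equal $\Theta[W_J(t)]$ when \eqref{cohort} holds, and zero otherwise. Define $A_{*,k}$ in the same way from $W^0$, with $0$ and $1$ in place of $\sup J$ and $|J|$. Then
\[
\Theta[W^\sigma(t)]\le A_k(t):=A_{*,k}(t)+\sum_{j\ge0}\max_{J\in\mathcal J_j}A_{J,k}(t).
\]
Since $r_0>p$, \eqref{budget} gives
\begin{equation}\label{Ak}
\|A_k\|_{L^{r_0}}\le C2^{-k\gamma/p}\sum_{j\ge0}\big(2^j2^{-jr_0/p}\big)^{1/r_0}\le C2^{-k\gamma/p}.
\end{equation}
The case $k=0$, $\sigma=t$ shows that $a\le CA_0$. This completes (i).

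\textbf{Step 4 (interpolation).}
If $[\sigma,t]$ is $2^k$-contracting, then $\int\mu W^\sigma(t)\le C2^{-kb/4}$ by \eqref{decay}. Also $\int\mu W^\sigma\rho^{-1-b/4}\le CS^b$ by (i). H\"older's inequality between these two bounds puts the power $(b/4-\eta)/(1+b/4)\ge b/12$ on the first. Therefore
\[
\Theta[W^\sigma(t)]\le CS^22^{-k\beta_1},\qquad\beta_1=b^2/48 .
\]
Let $a_k=\min(A_k,CS^22^{-k\beta_1})^{1/(1+\eta)}$ and $\vartheta=\ep/2$. Interpolation with \eqref{Ak} gives \eqref{ak}, with
\[
r=\frac{(1+\eta)r_0}{1-\vartheta},\qquad
\beta=\frac{(1-\vartheta)\gamma/p+\vartheta\beta_1}{1+\eta},\qquad\beta'=\frac{\beta_1}2 .
\]
Here $\beta r\ge r_0\gamma/p+2\vartheta\beta_1$. This exceeds $2$ if $r_0$ and $\gamma$ were chosen close enough to $2p$ and $1$.
\end{proof}

Theorem \ref{stress}(i) follows, since $|w|\le(\|w(0)\|_\infty+\|q\|_\infty)W^T$ and $|\tau|\le C\int_B|f|/\rho$.

\subsection{Dependence on the velocity gradient}

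The next lemma is an analytic form of a standard consequence of Girsanov's formula. Its proof is a relative entropy computation in the style of \cite{MMP}.

\begin{lem}\label{stab}
Let $w,w'$ solve \eqref{fp} on $[t_1,t_2]$ with the same data and with matrices $\kappa,\kappa'$. Suppose that $e=\|\kappa-\kappa'\|_{L^2(t_1,t_2)}\le1$. Let $H$ be a solution for $\kappa$ whose data dominate the absolute values of those of $w$, and suppose that $\int_B\mu H\le A$ on $[t_1,t_2]$. Then
\[
\int_B\mu\,|w'-w|(t_2)\,\rho^{-1}\le C_{\eta,A}\;e\;\Theta[H(t_2)]^{1/(1+\eta)} .
\]
\end{lem}

\begin{proof}
By truncating the initial data and using Fatou's lemma, we may assume that all three solutions are bounded. By adding $\delta\underline w$ to $H$, we may assume that $H$ is bounded below. We may also assume $e>0$.

Put $U=(w'-w)/H\in L^2_t\Hg$, $n=1+1/\eta$ and $Y=\int\mu H|U|^n$. Test the equation for $w'-w$ with $n|U|^{n-2}U$, and the equation for $H$ with $-(n-1)|U|^n$. Cutoffs near $\p B$ are removed by \eqref{hardy0}. Adding the results, we find
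\[
\dot Y=-n(n-1)\int\mu|U|^{n-2}\nabla U\cdot\Big(\tfrac12H\nabla U-(\kappa'-\kappa)m\,w'\Big).
\]
Since $|w'|\le H(1+|U|)$ and $|U|^{n-2}\le e^{-2}|U|^n+e^{n-2}$, this gives
\[
\dot Y\le C|\kappa'-\kappa|^2\big(e^{-2}Y+e^{n-2}A\big).
\]
As $Y(t_1)=0$, Gronwall's inequality yields $Y(t_2)\le Ce^nA$. Finally, $\int\mu H|U|\rho^{-1}\le Y^{1/n}\Theta[H]^{1/(1+\eta)}$ by H\"older's inequality.
\end{proof}

\section{The Fokker--Planck equation}

Let $(v,f)$ be the maximal solution given by Theorem A for the data of Theorem \ref{main}. Suppose, for contradiction, that its life span is finite. Choose $t_0>0$ smaller than the life span, with $\int_0^{t_0}\|\nabla v\|_\infty\,dt\le\ln2$. Translate time so that the solution starts at $-t_0$, from $w_0=f_0/\mu$, and lives on $[-t_0,T^*)$. For $0<T<T^*$ put
\[
S=1+\|\nabla v\|_{L^\infty((0,T)\times\R^2)}<\infty .
\]
In this section and the next, constants may depend on the data, on $T^*$, and on the solution on $[-t_0,0]$. They do not depend on $T$ or $S$.

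Let $X(t,y)$ be the flow of $v$, with $X(-t_0,y)=y$. It preserves area. Along each trajectory, $w$ solves \eqref{fp} with $\kappa=\nabla v(t,X(t,y))$ and boundary datum $q(t,X(t,y))$; see \cite[Section 4]{LS}. We write $W^\sigma_y$, $a(t,y)$ and $a_k(t,y)$ for the objects of Proposition \ref{major} on $[0,T]$. Their construction shows that they are measurable in $y$.

Let $u$ solve \eqref{fp} along this trajectory, with initial datum $u_0$ at time $-t_0$ and boundary datum $g\mathbf 1_{[-t_0,\sigma]}$, where $\sigma\ge0$. Then
\begin{equation}\label{dom}
|u|\le C\big(\|u_0\|_{L^2_\mu}+\sup|g|\big)\,W^\sigma_y\quad\text{on }[0,T].
\end{equation}
Indeed, on $[-t_0,0]$ we compare $|u|$ with the solution having data $|u_0|$ and $\sup|g|$. The $L^2_\mu$ estimate and Lemma \ref{local}, with a fixed $\delta$, bound that solution at time $0$. A second comparison gives \eqref{dom}. In particular, for $0\le t\le T$,
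\begin{equation}\label{taudom}
\|w\|_\infty\le CS^b,\qquad |\tau(t,X(t,y))|\le C\,d(t,y)\,a(t,y),
\end{equation}
where $d(t,y)=\|w_0(y)\|_{L^2_\mu}+\sup_{t'\le t}\|q(t',X(t',y))\|_\infty\le C$.

We now estimate differences of $\tau$ by a pointwise gradient in the sense of Haj\l asz \cite{Ha}. Measuring $w_0$ in $L^2_\mu$ and $q$ in $L^\infty(B)$, put
\begin{align*}
G_\ell(t,y)={}&\omega_\ell[w_0](y)+\sup_{-t_0\le t'\le T}\omega_\ell[q(t')](X(t',y))\\
&+\Big(\int_{-t_0}^t\omega_\ell[\nabla v(t')](X(t',y))^2\,dt'\Big)^{1/2}.
\end{align*}

\begin{prop}\label{pair}
Let $0\le t\le T$, $x=X(t,y)$, $x'=X(t,y')$ and $0<|x-x'|\le\ell$. Then
\[
|\tau(t,x)-\tau(t,x')|\le\Gamma_\ell(t,y)+\Gamma_\ell(t,y'),\qquad
\Gamma_\ell=C\sum_{k\ge0}a_k\,G_{2^{k+2}\ell}.
\]
\end{prop}

\begin{proof}
Primes refer to the trajectory of $y'$. The chord $z(\sigma)=X(\sigma,y')-X(\sigma,y)$ satisfies $\dot z=\bar\kappa z$, where $\bar\kappa$ is the average of $\nabla v$ over the chord. This matrix is trace free. The quantity $|\kappa-\bar\kappa|+|\kappa'-\bar\kappa|$ is at most $3\omega_{|z|}[\nabla v]$, evaluated at either endpoint.

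Let $\sigma_0=t$. For $k\ge1$, let $\sigma_k$ be the last time in $[0,t]$ at which $|z|\ge2^k\ell$, and let $\sigma_k=-t_0$ if there is none. By the choice of $t_0$, we have $|z|\le2^{k+2}\ell$ on $[\sigma_{k+1},t]$. Put
\[
e_k=\big\|\,|\kappa-\bar\kappa|+|\kappa'-\bar\kappa|\,\big\|_{L^2(\sigma_k,t)},\qquad
g_k=\min\big(G_{2^{k+2}\ell}(t,y),G_{2^{k+2}\ell}(t,y')\big).
\]
Then $e_{k+1}\le3g_k$, and $\|q-q'\|_\infty\le g_k$ on $[\sigma_{k+1},t]$. If $\sigma_{k+1}=-t_0$, then also $\|w_0(y)-w_0(y')\|_{L^2_\mu}\le g_k$.

Let $K$ be the largest $k$ with $\sigma_k\ge0$ and $e_k\le1$. For $k\le K$, the interval $[\sigma_k,t]$ is $2^k$-contracting for both $\kappa$ and $\kappa'$. By Proposition \ref{major} and H\"older's inequality,
\begin{equation}\label{both}
\int_B\mu W_y^{\sigma_k}(t)\rho^{-1}\le C\,\Theta[W_y^{\sigma_k}(t)]^{1/(1+\eta)}\le Ca_k(t,y),
\end{equation}
and likewise for $y'$.

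Split the solution along the first trajectory as $w=\sum_{k=0}^Ku_k$. For $k<K$, the piece $u_k$ has zero initial datum and boundary datum $q\mathbf 1_{[\sigma_{k+1},\sigma_k]}$. The piece $u_K$ has initial datum $w_0(y)$ and boundary datum $q\mathbf 1_{[-t_0,\sigma_K]}$. Split $w'$ in the same way. It suffices to prove that
\begin{equation}\label{piece}
\int_B\mu\,|u_k-u_k'|(t)\,\rho^{-1}\le Cg_k\big(a_k(t,y)+a_k(t,y')\big).
\end{equation}

Suppose first that $e_{k+1}\le1$. This holds for $k<K$, and for $k=K$ it forces $\sigma_{K+1}=-t_0$. In both cases $u_k$ and $u_k'$ start at time $\sigma_{k+1}$. Let $u_k''$ be the solution for $\kappa'$ with the data of $u_k$. By \eqref{dom},
\[
|u_k''-u_k'|(t)\le Cg_kW_{y'}^{\sigma_k}(t).
\]
Now apply Lemma \ref{stab} to $u_k$ and $u_k''$ on $[\sigma_{k+1},t]$. Take for $H$ the solution with initial datum $|u_k(\sigma_{k+1})|$ and boundary datum $\sup|q|\,\mathbf 1_{[\sigma_{k+1},\sigma_k]}$. Its mass is bounded, and $H(t)\le CW_y^{\sigma_k}(t)$ by \eqref{dom}. Together with \eqref{both}, these two estimates give \eqref{piece}.

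In the remaining case, $k=K$ and $g_K\ge1/3$. Then \eqref{piece} follows by applying \eqref{dom} and \eqref{both} to $u_K$ and $u_K'$ separately.
\end{proof}

\section{Coupled system}

We need a form of Morrey's inequality.

\begin{lem}\label{chain}
Let $2/r<\alpha<1$. Let $F(t,x)$ be continuous in $x\in\R^2$, with values in a normed space, and put $[F]=\sup_z|z|^{-\alpha}\|\delta_zF\|_{L^r_{t,x}}$. Then for all $\ell>0$,
\[
\|\omega_\ell[F]\|_{L^r_{t,x}}\le C\ell^\alpha[F],\qquad
\|\omega_\ell[F]\|_{L^r_tL^\infty_x}\le C\ell^{\alpha-2/r}[F].
\]
The same holds for functions of $x$ alone.
\end{lem}

\begin{proof}
For $|z|\le\ell$, let $z_j$ be a nearest point of $2^{-j}\ell\,\mathbb Z^2$, and let $z_{-1}=0$. As $z$ varies, $(z_{j-1},z_j)$ ranges over at most $C4^j$ pairs, each at distance at most $C2^{-j}\ell$. Telescoping bounds the first norm by $C\sum_j4^{j/r}(2^{-j}\ell)^\alpha[F]$. For the second, average the inequality $\omega_\ell[F](x)\le2\omega_{2\ell}[F](x')$ over $|x'-x|\le\ell$.
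\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the setting of Section 4. Put $\Sigma=\tau-v\otimes v$, and let $\mathbb P$ be the Leray projector. For $t\ge0$,
\begin{equation}\label{duhamel}
\nabla v(t)=\nabla e^{t\Delta}v(0)+\int_0^t\nabla e^{(t-t')\Delta}\mathbb P\nabla\cdot\Sigma(t')\,dt' .
\end{equation}

\textbf{Step 1 (a sublinear bound for $\Sigma$).}
Differentiating $q$ along trajectories gives $\|d(t)\|_{L^2_y}\le C+C\int_0^t\|v\|_{L^2}$. Since $d$ is nondecreasing in $t$, \eqref{taudom} and Proposition \ref{major}(i) give
\[
\int_0^t\|\tau\|_{L^2}^2\le C+C\int_0^t\|v\|_{L^2}^2 .
\]
The energy inequality and Gronwall's lemma then bound $v$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$, hence in $L^4_{t,x}$. It follows that $d$ is bounded in $L^2_y\cap L^\infty_y$. Consequently $\tau$ is bounded in $L^n_{t,x}$ for $n=1+p$, which lies in $(2,2p)$.

Test the momentum equation with $|v|^{n-2}v$. The pressure is $P_1+P_2$, where $\|P_1\|_n\le C\|\tau\|_n$ and $\|P_2\|_{(n+2)/2}\le C\|v\|_{n+2}^2$. With $\phi=|v|^{n/2}$ we get
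\[
\frac d{dt}\|v\|_n^n+c\|\nabla\phi\|_2^2\le C\|\tau\|_n^2\|v\|_n^{n-2}+C\|v\|_{n+2}^{n+2}.
\]
Moreover $\|v\|_{n+2}^{n+2}\le\|v\|_4^2\|\phi\|_4^2\le C\|v\|_4^2\|\phi\|_2\|\nabla\phi\|_2$. Thus
\[
\frac d{dt}\|v\|_n^2\le C\|\tau\|_n^2+C\|v\|_4^4\|v\|_n^2,
\]
and $v$ is bounded in $L^\infty_tL^n_x$. Interpolation gives $\|v\|_\infty\le CS^{2/(n+2)}$. Also $\|\tau\|_\infty\le CS^{b/2}\ln(eS)$ by \eqref{taudom}. Since $b/2<4/(3+p)$, we conclude that
\begin{equation}\label{sub}
\|\Sigma\|_{L^\infty((0,T)\times\R^2)}\le CS^\theta,\qquad\theta=\frac4{3+p}<1 .
\end{equation}

\textbf{Step 2 (a H\"older bound for $\Sigma$).}
Let $\theta_0=\frac12-\frac1{1+p}>0$, and fix $\ep\in(0,1]$ with $\theta+\ep/\theta_0<1$. Take $r,\beta,\beta'$ from Proposition \ref{major}(ii). Since $\beta>2/r$ and $r>2$, we can choose $\alpha$ with
\[
2/r<\alpha<\min(\beta,1),\qquad \alpha':=\alpha-2/r<\min(\beta',\tfrac12).
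\]
For $\lambda\ge1$ define
\[
\mathcal N=\sup_z|z|^{-\alpha}\big\|e^{-\lambda t}\delta_z\nabla v\big\|_{L^r((0,T)\times\R^2)} .
\]
This is finite because $\nabla v\in C_tH^2_x$ and $H^2\subset W^{1,r}$.

Let $G^0_\ell(y)=G_\ell(0,y)$. Differentiating $q(t,X+z)-q(t,X)$ in $t$ shows that its middle term is at most
\[
\omega_\ell[q(-t_0)](y)+\int_{-t_0}^T\big(\omega_\ell[\p_tq]+|v|\,\omega_\ell[\nabla q]\big)(t,X(t,y))\,dt .
\]
The functions $w_0,q,\p_tq,\nabla q$ are bounded in $H^2_x$, and so is $\nabla v$ on $[-t_0,0]$. Lemma \ref{chain} and the embedding $H^2\subset W^{1,r}\cap C^{1/2}$ therefore give
\[
\|G^0_\ell\|_{L^r}\le CS\ell^\alpha,\qquad\|G^0_\ell\|_{L^\infty}\le C\ell^{\alpha'} .
\]
By H\"older's inequality in time, for $0\le t\le T$,
\[
e^{-\lambda t}G_\ell(t,y)\le G^0_\ell(y)+\lambda^{-\theta_0}\big\|e^{-\lambda t'}\omega_\ell[\nabla v(t')](X(t',y))\big\|_{L^r_{t'}(0,T)} .
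\]
The right side does not depend on $t$. By Lemma \ref{chain}, its $L^r_y$ norm is at most $C\ell^\alpha(S+\lambda^{-\theta_0}\mathcal N)$.

Apply Proposition \ref{pair} with $\ell=|z|$. Integrate first in $t$, using \eqref{ak}, and then in $y$, using that the flow preserves area. Since $\alpha<\beta$, the sum over $k$ converges, and
\begin{equation}\label{taudiff}
\|e^{-\lambda t}\delta_z\tau\|_{L^r_{t,x}}\le 2\|e^{-\lambda t}\Gamma_{|z|}\|_{L^r_{t,y}}\le CS^\ep|z|^\alpha\big(S+\lambda^{-\theta_0}\mathcal N\big).
\end{equation}
Step 1 gives $\|v\|_{L^r_tW^{1,r}_x}\le CS$, so $\|\delta_z(v\otimes v)\|_{L^r_{t,x}}\le CS^2|z|^\alpha$.

By maximal regularity \cite[Chapter 7]{LR}, the integral operator in \eqref{duhamel} is bounded on $L^r((0,T')\times\R^2)$, uniformly in $T'$. Integrating this estimate in $T'$ shows that it also holds, with the same constant, with the decreasing weight $e^{-\lambda t}$. The operator commutes with $\delta_z$. Hence \eqref{taudiff} yields
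\[
\mathcal N\le CS^2+C_0S^\ep\lambda^{-\theta_0}\mathcal N,
\]
where $C_0\ge1$ is independent of $\lambda$. Choose $\lambda=(2C_0S^\ep)^{1/\theta_0}$. Then $\mathcal N\le CS^2$.

The second estimate of Lemma \ref{chain} now gives $\sup_yG_\ell(T,y)\le CS^2e^{\lambda T}\ell^{\alpha'}$. Apply Proposition \ref{pair} again, this time with the $L^\infty$ bound in \eqref{ak}. Since $\alpha'<\beta'$, and $v\otimes v$ has Lipschitz norm at most $CS^2$, we obtain
\begin{equation}\label{holder}
\sup_{0\le t\le T}[\Sigma(t)]_{C^{\alpha'}}\le CS^4e^{\lambda T}.
\end{equation}

\textbf{Step 3 (the Lipschitz bound).}
The kernel of $\nabla e^{\sigma\Delta}\mathbb P\nabla\cdot$ has mean zero and is bounded by $C(\sqrt\sigma+|x|)^{-4}$; see \cite[Chapter 11]{LR}. So \eqref{duhamel}, \eqref{sub} and \eqref{holder} give
\begin{align*}
S&\le C+C\int_0^{T}\min\big(S^\theta,\ \sigma^{\alpha'/2}S^4e^{\lambda T}\big)\frac{d\sigma}\sigma\\
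&\le CS^\theta(1+\ln S+\lambda)\le CS^{\theta+\ep/\theta_0}.
\end{align*}
The last exponent is less than $1$. Hence $S$ is bounded independently of $T<T^*$. By \eqref{taudom}, so is $\|w\|_\infty$.

\textbf{Step 4 (continuation).}
Let $u=w-q$. Differentiate the equation for $w$ up to $s$ times in $x$, and test with the same derivative of $u$, as in \cite[Section 4]{LS}. Apart from terms containing $q$, the stretching term and the transport commutator are sums of products $\p^i\nabla v\,\p^ju$ with $|i|+|j|\le s$. The Gagliardo--Nirenberg inequalities, which hold for Hilbert-valued functions, bound these products in $L^2_xL^2_\mu$ by
\[
C\big(\|\nabla v\|_\infty|u|_{0,s}+|v|_{s+1}\|u\|_{L^\infty_xL^2_\mu}\big).
\]
The terms containing $q$ have norm at most $C(1+|v|_{s+1})$. Using Step 3 and the standard $H^s$ estimate for $v$, we get
\begin{align*}
\frac d{dt}|u|_{0,s}^2+\frac12|\nabla_mu|_{0,s}^2&\le C_1\big(1+|u|_{0,s}^2+|v|_{s+1}^2\big),\\
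\frac d{dt}|v|_s^2+\frac12|v|_{s+1}^2&\le C|v|_s^2+C|\tau|_s^2 .
\end{align*}
Split the integral defining $\tau$ at a small value of $\rho$, and use \eqref{hardy} near $\p B$. This gives, for every $\delta>0$,
\[
|\tau|_s^2\le\delta|\nabla_mu|_{0,s}^2+C_\delta\big(1+|u|_{0,s}^2\big).
\]
Add $1/(4C_1)$ times the first inequality to the second, and take $\delta$ small. Gronwall's lemma bounds $|v|_s+|u|_{0,s}$ on $[0,T^*)$. Theorem A then continues the solution past $T^*$, a contradiction. Uniqueness is part of Theorem A.
\end{proof}

\section{A further look at $b\ge2$}

\begin{proof}[Proof of Theorem \ref{stress}(ii)]
By \cite[Propositions 15 and 16]{LS}, $f(t)$ is a probability density. Put $M=\rho^{b/2}$. The Hardy inequality in \cite[Lemma 9]{LS} shows that $f/M\in L^2_tH^1_M$, and $f/\rho$ is integrable by \cite[Lemma 20]{LS}. Since $b\ge2$, standard cutoffs $\zeta$ near $\p B$ have $\int M|\nabla\zeta|^2\le C$, with gradients supported in shrinking layers. They can therefore be removed from the weak formulation. For every $\phi\in C^2(\bar B)$ this gives
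\[
\frac d{dt}\int f\phi=\int f\Big(\kappa m\cdot\nabla\phi+\frac12\Delta\phi-\frac{bm}{2\rho}\cdot\nabla\phi\Big).
\]
Take $\phi=\ln(1+u)$ with $u=km_1^2$. The bracket equals
\[
k\,\frac{1+u+2u^2}{(1+u)^2}-\frac b\rho\,\frac u{1+u}\ \ge\ \frac k2-\frac b\rho .
\]
As $0\le\phi\le\ln(1+bk)$, we get $b\int_0^T\!\int f/\rho\ge kT/2-\ln(1+bk)$. The claim follows from $\operatorname{tr}\tau=b^2\int f/\rho-b$.
\end{proof}

\begin{rmk}
For $0<b<2$ the same flow removes almost all of the mass. Let the data be bounded and nonnegative. Lemma \ref{weighted}(b) and \eqref{slab}, with $z(t)=(0,e^{-kt})$, give
\[
\int_Bf^p(t)\le C\big(e^{-kt}+k^{-1}\big),\qquad 0\le t\le T .
\]
Liu and Shin \cite[Remark 17]{LS} ask for a datum $q$ which keeps $f$ a probability density when $b<2$. This estimate shows that no bounded $q\ge0$ chosen independently of $\kappa$ can do so for all flows.
\end{rmk}

\section{Conclusion}

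In two dimensions, the local solutions of Liu and Shin are global for every $0<b<2$ and for bounded boundary data of any size. The value $b=2$ is the exact threshold for a stress bound which is independent of the velocity.

One would like global existence for all $b>0$, and we have not proved this. For $b\ge2$ and $q=0$ no dumbbells are lost, and the stress grows linearly with the strain rate. Both mechanisms used here are then absent. Theorem \ref{stress}(ii) does not show that singularities form, and that case remains open, as does the zero-flux problem for $b<2$.

\end{document}
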